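\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fn}[1]{\|#1\|_{\rm F}}

\title{Exact Minimax Risk of Phase and Orthogonal Group Synchronization on Every Graph of Isoperimetric Dimension Greater Than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk of phase synchronization, with its leading constant, on every measurement graph of isoperimetric dimension greater than two. Let $L$ be the Laplacian of the graph, $\Delta$ its maximum degree and $\sigma^2$ the noise variance. The risk is $(1+o(1))\sigma^2\Tr(L^\dagger)/(2n)$ as soon as $\Delta/\sigma^2\to\infty$, and this condition is necessary for consistency. No logarithmic factor, spectral gap, randomness or symmetry of the graph is required, and the statement fails in dimension two. The result extends to every closed subgroup of $\mathcal O(d)$ of positive dimension, and a single estimator is also exactly optimal for each relative rotation. The proof constructs, from the isoperimetric inequality alone, random paths with prescribed endpoints whose intersections have exponential tails. The result is information-theoretic: we do not show that the estimator can be computed in polynomial time.
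\end{abstract}

\section{Introduction}

Phase synchronization asks for unit complex numbers $z_1^*,\ldots,z_n^*$, given noisy measurements of their ratios along the edges of a known graph $(V,E)$ with $V=[n]$:
\begin{equation}\label{model}
X_{jk}=z_j^*\overline{z_k^*}+\sigma W_{jk},\qquad \{j,k\}\in E,\ j<k.
\end{equation}
The $W_{jk}$ are independent $\mathcal{CN}(0,1)$ variables, and the loss is $\ell(\hat z,z^*):=\min_{|a|=1}n^{-1}\sum_j|\hat z_j-z_j^*a|^2$.

For an Erd\H{o}s--R\'enyi graph with $np/\log n\to\infty$ and $np/\sigma^2\to\infty$, the minimax risk is $(1+o(1))\sigma^2/(2np)$ \cite{GZ1}. Zhang \cite{Zhang} proved that the spectral method attains it. Such a graph has a large degree and a large spectral gap. A network of sensors or cameras usually has neither, since only nearby objects are compared.

For a general graph with Laplacian $L$, the natural candidate for the risk is the Cram\'er--Rao value $\sigma^2\Tr(L^\dagger)/(2n)$ \cite{BSAB}. This value comes from linearizing the model, and it is not clear that it can be reached. Noise accumulates along long cycles, angles are observed only modulo $2\pi$, and at a signal-to-noise ratio below $\log n$ some parts of the graph carry thoroughly misleading data. On which graphs is the Cram\'er--Rao value the true risk whenever consistent estimation is possible?

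We show that it suffices for the graph to have dimension greater than two. Let $\Delta$ be the maximum degree and $\partial S$ the set of edges leaving $S$. Our only assumption on the graph is that, for fixed $D>2$ and $\kappa>0$,
\begin{equation}\label{iso}
|\partial S|\ge\kappa\Delta|S|^{1-1/D}\qquad\text{for all }S\subset V\text{ with }|S|\le n/2.
\end{equation}

\begin{theorem}\label{thm:phase}
Assume \eqref{iso} and let $n\to\infty$. If $\Delta/\sigma^2\to\infty$, then
\[
\inf_{\hat z}\sup_{z^*}\E\,\ell(\hat z,z^*)=(1+o(1))\frac{\sigma^2\Tr(L^\dagger)}{2n}\asymp\frac{\sigma^2}{\Delta}.
\]
If $\Delta/\sigma^2$ is bounded, the minimax risk is bounded away from zero.
\end{theorem}

On the Erd\H{o}s--R\'enyi graphs above, the formula reduces to $\sigma^2/(2np)$. The theorem also covers all bounded-degree expanders, all grids of dimension at least three, and irregular graphs that look like a grid in some places and like a tree in others. On the cubic grid, for example, the risk is $(0.126\ldots+o(1))\sigma^2$, however slowly $\sigma$ tends to zero.

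The proof has two components. The first and main one is a family of random paths (Theorem~\ref{thm:paths}). The product of the measurements along a path from $a$ to $b$ is unbiased for $z_a^*\overline{z_b^*}$, but its variance is exponential in the length. Averaging over a random path cures this if two independent copies of the path share few edges \cite{AMMSS}. The paths used for this purpose on grids \cite{BPP} rely on coordinates, which provide both a direction of travel and a guarantee that the path never returns. We obtain the first property from flows and convex duality, and the second by discarding, scale by scale, the paths that return. The second component is a linear correction, which turns the resulting rate-optimal estimator into one with the exact constant.

\medskip
\emph{Orthogonal Group Synchronization.} Let $\G$ be a fixed closed subgroup of $\mathcal O(d)$ of dimension $d_\G\ge1$. For $Z_1^*,\ldots,Z_n^*\in\G$, we observe
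\begin{equation}\label{modelG}
X_{jk}=Z_j^*Z_k^{*\top}+\sigma W_{jk},\qquad \{j,k\}\in E,\ j<k,
\end{equation}
where the $W_{jk}$ are independent $d\times d$ standard Gaussian matrices. Put $X_{kj}:=X_{jk}^\top$ and $\ell(\hat Z,Z^*):=\min_{O\in\G}n^{-1}\sum_j\fn{\hat Z_j-Z_j^*O}^2$. Let $R_{ab}:=(e_a-e_b)^\top L^\dagger(e_a-e_b)$ be the effective resistance.

\begin{theorem}\label{thm:group}
Assume \eqref{iso} and let $n\to\infty$. If $\Delta/\sigma^2\to\infty$, then, uniformly over $a\ne b$,
\begin{align*}
\inf_{\hat Z}\sup_{Z^*}\E\,\ell(\hat Z,Z^*)&=(1+o(1))\,d_\G\,\sigma^2\Tr(L^\dagger)/n,\\
\inf_{\hat Q}\sup_{Z^*}\E\fn{\hat Q-Z_a^*Z_b^{*\top}}^2&=(1+o(1))\,d_\G\,\sigma^2R_{ab}.
\end{align*}
Both are of order $\sigma^2/\Delta$. One estimator $\hat Z\in\G^n$, with $\hat Q=\hat Z_a\hat Z_b^\top$, attains all of these risks. If $\Delta/\sigma^2$ is bounded, they are bounded away from zero.
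\end{theorem}

For $\mathcal O(d)$ and $\mathcal{SO}(d)$ we have $d_\G=d(d-1)/2$, in agreement with \cite{GZ2,Zhang}.

\medskip
\emph{Related Literature.} Exact minimax results for Erd\H{o}s--R\'enyi graphs are in \cite{GZ1,GZ2,Zhang}, and Cram\'er--Rao lower bounds for general graphs are in \cite{BSAB}. Guarantees for spectral and semidefinite methods on general graphs, such as \cite{BSS,FKM}, deteriorate with the spectral gap, which is of order $n^{-2/3}$ on the cubic grid.

The closest work is that of Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS}. They introduced the path average and proved weak recovery on $\mathbb Z^D$, $D\ge3$, with the unpredictable paths of Benjamini, Pemantle and Peres \cite{BPP}; see also \cite{HM}. Garban and Spencer \cite{GS} applied this to disordered spin systems. Spin systems on random geometric graphs are studied in \cite{DM}. On general graphs, impossibility results are given in \cite{AB}, and isoperimetric conditions are known to imply percolation \cite{DGRSY,EST,HST}. To our knowledge, even weak recovery at a constant noise level had not been established under \eqref{iso}.

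Our construction uses spreading metrics \cite{ENRS}, Bourgain's embedding \cite{Bou}, the random partitions of \cite{CKR}, Nash's argument \cite{Nash} and Khas'minskii's expansion \cite{Kha}. Accelerating a Markov chain by means of flows goes back to \cite{CLP}, and independent drifts at many scales appear in \cite{HM}.

\medskip
\emph{Organization.} Section~\ref{sec:est} defines and analyzes the estimator. Section~\ref{sec:paths} constructs the paths, and Section~\ref{sec:disc} discusses limitations. The proofs are in Sections~\ref{sec:proofest} and~\ref{sec:proofpaths}.

\medskip
\emph{Notation.} Constants $C$ depend only on $D,\kappa,\G$ and may change from line to line. We write $J:=\one\one^\top$, and $P:=I-L/(2\Delta)$ for the lazy random walk. The Lie algebra of $\G$ is $\mathfrak g$, and $\mathsf p$ is the orthogonal projection onto it. For a random matrix, $\|Y\|_{L^2}:=(\E\fn Y^2)^{1/2}$. Estimators may be randomized.

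\section{Synchronization on General Graphs}\label{sec:est}

Throughout, $\alpha:=(1-2/D)/100$.

\subsection{Paths with Few Intersections}

For paths $\gamma,\gamma'$, let $|\gamma\cap\gamma'|$ be the number of common undirected edges.

\begin{theorem}\label{thm:paths}
Assume \eqref{iso}. There are $\lambda_0,C>0$ depending only on $D,\kappa$, and laws $\Pi_{ab}$ on self-avoiding paths from $a$ to $b$ for all $a,b\in V$, with the following properties.
\begin{itemize}
\item[(a)] For all $a,b$, all $0\le\lambda\le\lambda_0$, and every $\gamma'$ in the support of any $\Pi_{a'b'}$,
\[
\E_{\gamma\sim\Pi_{ab}}(1+\lambda\Delta)^{|\gamma\cap\gamma'|}\le1+C\lambda .
\]
\item[(b)] If $a,b$ are random vertices whose laws have all atoms at most $\eta$, and $\gamma\sim\Pi_{ab}$, then
$\sum_{e\in E}\p(e\in\gamma)^2\le C\eta^\alpha/\Delta$.
\end{itemize}
\end{theorem}

\subsection{First-order Approximation of the Path Average}

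From now on in this section, $\lambda:=\sigma^2/\Delta$. For $\gamma=(x_0,\ldots,x_l)$, let $X_\gamma:=X_{x_0x_1}\cdots X_{x_{l-1}x_l}$, and define $\bar X_{ab}:=\E_{\gamma\sim\Pi_{ab}}X_\gamma$.

\begin{proposition}\label{prop:first}
If $\lambda\le\lambda_0/(2d)$, then $Z_a^{*\top}\bar X_{ab}Z_b^*=I+\zeta_{ab}+\rho_{ab}$, where $\zeta_{ab}$ is linear in the noise, $\|\zeta_{ab}\|_{L^2}\le C\sqrt\lambda$ and $\|\rho_{ab}\|_{L^2}\le C\lambda$. For probability vectors $p,p'$ with entries at most $\eta$,
\[
\Big\|\sum_{a,b}p_ap'_b\zeta_{ab}\Big\|_{L^2}\le C\sqrt{\lambda\eta^\alpha}.
\]
\end{proposition}

Thus, already at a small constant value of $\sigma^2/\Delta$, every relative rotation is estimated with mean squared error $O(\sigma^2/\Delta)$. The last bound says that the leading error becomes negligible after local averaging.

\subsection{Sharp Analysis of the Corrected Estimator}

Fix $\epsilon\in(0,1/2)$ and an integer $s\ge1$. By adding auxiliary Gaussian noise, split the data into three independent samples $X',X'',X'''$ from \eqref{modelG}, with noise variances $2\sigma^2/\epsilon$, $2\sigma^2/\epsilon$ and $\sigma^2/(1-\epsilon)$. Let $\tilde Z_a$ be a point of $\G$ nearest to $n^{-1}\sum_b\bar X'_{ab}\bar X''_{b1}$. Define
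\begin{equation}\label{estimator}
Y_j:=\frac1{2\Delta}\sum_{k:\{j,k\}\in E}\mathsf p\big(\tilde Z_j^\top X'''_{jk}\tilde Z_k\big),\qquad
\hat Z_a:=\tilde Z_a\exp\Big(\sum_{i<s}\sum_jP^i(a,j)Y_j\Big).
\end{equation}

\begin{theorem}\label{thm:upper}
Assume \eqref{iso} and $\lambda\le\epsilon\lambda_0/(4d)$. For every $Z^*$ there are a random $O\in\G$ and a centered Gaussian vector $\psi\in\mathfrak g^n$, with covariance at most $\frac{\sigma^2}{1-\epsilon}L^\dagger\otimes I$, such that
\[
\max_a\big\|Z_a^{*\top}\hat Z_aO^\top-I-\psi_a\big\|_{L^2}\le C\sqrt{\lambda/\epsilon}\,\big(n^{-1}+s^{-D/2}\big)^{\alpha/2}+C_{\epsilon,s}\lambda .
\]
\end{theorem}

Together with a van Trees inequality, this gives Theorems~\ref{thm:phase} and~\ref{thm:group}.

\section{Construction of the Paths}\label{sec:paths}

At scale $t$ we build walks of length about $N_t^{1/D}$ whose endpoints are spread over about $N_t$ vertices. Two such walks meet with probability about $N_t^{2/D-1}$, which is small precisely when $D>2$. Simple random walk is too slow for this, as it may need $N_t^{2/D}$ steps.

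\subsection{Blocks and Scales}

A \emph{block} of level $0$ is a pair $(x,y)$ with $P(x,y)>0$, and $\mu_0:=P$. A block of level $t+1$ is a sequence $(B_1,\ldots,B_l)$ of blocks in the support of $\mu_t$, its \emph{children}, each starting where the previous one ends. A block $B$ traces a walk from $B^-$ to $B^+$. We write $y\in B$ if this walk visits $y$, and $\bar B$ for the reversed block. We will define measures $\mu_t$ on blocks of level $t$, and we set
\[
K_t(x,y):=\mu_t\{B:B^-=x,\ B^+=y\},\qquad \pi_t:=K_t\one .
\]

We choose in turn a small absolute constant $\epsilon_*\le10^{-2}$, a large integer $C_0$ and a large integer $t_0$. The last two depend only on $D,\kappa$. Put
\begin{gather*}
N_t:=\exp\big((1+\alpha/4)^t\big),\qquad M_{t,u}:=(N_u/N_t)^{1/D}(C_04^u)^{t+1},\qquad \epsilon_t:=2^{-t-1}\epsilon_*,\\
\tau_t:=M_{t,t}^3,\qquad m_t:=\tau_t^3(N_{t+1}/N_t)^{1/D},\qquad \bar l_t:=16m_t\log m_t .
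\end{gather*}
Let $T$ be the least $t$ with $N_t>n/2$. If $T<t_0$, then $n$ is bounded and Theorem~\ref{thm:paths} holds with any deterministic paths. So assume $T\ge t_0$. Let $v_t:=6^{-t}N_t$ for $t<T$, and $v_t:=n$ for $t\ge T$.

For $h:V\to\mathbb R$ put $\delta_h(x,y):=|h(x)-h(y)|$. Let $\mathcal C$ be the convex cone generated by the cuts $\delta_{\one_S}$; it contains every $\delta_h$. For a matrix $Q$ and a measure $\nu$ on blocks, write $Q(\delta):=\sum Q(x,y)\delta(x,y)$ and $\nu(\delta):=\sum\nu(B)\delta(B^-,B^+)$. Write $Q\sqsubseteq\nu$ if $Q(\delta)\le\nu(\delta)$ for all $\delta\in\mathcal C$. Let $\mathcal Q(v)$ be the set of symmetric nonnegative matrices with row sums in $[1,2]$ and entries at most $3/v$.

Some pairs $(B,B')$ with $B^+=B'^-$ will be called \emph{compatible}. At level $0$ all such pairs are. We maintain the following for $0\le t\le T+2$.
\begin{itemize}
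\item[(H1)] $\mu_t$ is finitely supported and invariant under reversal, and $\prod_{s<t}(1-\epsilon_s)\le\pi_t\le1$.
\item[(H2)] For each $t\le u<T$, some $Q\in\mathcal Q(6^{-t}N_u)$ satisfies $Q\sqsubseteq M_{t,u}\mu_t$. Also $J/n\sqsubseteq M_{t,\max(t,T)}\mu_t$.
\item[(H3)] $(B,B')$ is compatible if and only if $(\bar B',\bar B)$ is. For each $B$ in the support, the blocks $B'$ that start at $B^+$ and are incompatible with $B$ have $\mu_t$-mass at most $10^{-3}\pi_t(B^+)$.
\end{itemize}

\subsection{Chains with a Drift}

Assume (H1)--(H3) at level $t\le T+1$, and omit the index $t$. A \emph{drift} is a function $\xi$ on the support of $\mu$ such that
\[
\xi(\bar B)=-\xi(B),\quad |\xi|\le10^{-2},\quad m|\dv\xi|\le10^{-1},\qquad\text{where }\dv\xi(x):=\frac1{\pi(x)}\sum_{B^-=x}\mu(B)\xi(B).
\]
Put $\omega(B):=\mu(B)(1+\xi(B))$ and $\beta^\pm(B):=\mu(B)(1\mp m\dv\xi(B^\pm))$.

\begin{lemma}\label{lem:couple}
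There are numbers $q_\xi(B,B')=q_{-\xi}(\bar B',\bar B)$, affine in $\xi$, that lie in $[0.9,1.1]$ on compatible pairs and vanish otherwise, such that $\omega(B,B'):=\mu(B)\mu(B')q_\xi(B,B')/\pi(B^+)$ satisfies
\[
\sum_{B'}\omega(B,B')=\omega(B)-\frac{\beta^+(B)}m,\qquad\sum_B\omega(B,B')=\omega(B')-\frac{\beta^-(B')}m .
\]
\end{lemma}

Hence $P_\xi(B,B'):=\omega(B,B')/\omega(B)$ is a Markov chain with killing, and
\begin{equation}\label{dens}
P_\xi(B,B')\le2\mu(B')\one\{B'^-=B^+\},\qquad \p(\text{killed at }B)=\frac{\beta^+(B)}{m\omega(B)}\in\Big[\frac1{2m},\frac2m\Big].
\end{equation}
Started from the measure $\beta^-$, its trajectories have measure
\[
\nu_\xi(B_1,\ldots,B_l)=\frac{\beta^-(B_1)\beta^+(B_l)}m\cdot\frac{\prod_{i<l}\omega(B_i,B_{i+1})}{\prod_{i\le l}\omega(B_i)} .
\]
Reversal maps $\nu_\xi$ to $\nu_{-\xi}$. Let $\p_B$ be the law of the sequence $\ldots,B_{-1},B_0,B_1,\ldots$ with $B_0=B$, in which $(B_i)_{i\ge0}$ and $(\bar B_{-i})_{i\ge0}$ are independent chains with kernels $P_\xi$ and $P_{-\xi}$. Splitting the product at one child gives, for every set $\mathcal F$ of sequences,
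\begin{equation}\label{palm}
\int_{\mathcal F}\#\{i:B_i=B\}\,d\nu_\xi=m\,\omega(B)\,\p_B(\mathcal F).
\end{equation}
Under $\nu_0$ the length is geometric with mean $m$, and given the length the sequence is stationary with marginals $\mu$.

\begin{lemma}\label{lem:spread}
There is an absolute constant $C_1$ such that, for all $\xi,B,y$,
\[
\p_B(\text{at least $\tau$ blocks follow $B_0$, and the last one ends at }y)\le C_1/v_t .
\]
If $t\ge T$, then $m^{-1}(I-P_0)^{-1}$ has norm at most $\epsilon_*$ on the mean-zero functions in $L^2(\mu)$.
\end{lemma}

The next lemma says that a random drift accelerates the walk across all cuts at once.

\begin{lemma}\label{lem:boost}
For each $t<u\le T$ there are a finite mixture $\nu^{(u)}$ of the measures $\nu_\xi$ and a matrix $Q'\sqsubseteq2^{-u-2}M_{t+1,u}\,\nu^{(u)}$, with $Q'\in\mathcal Q(6^{-t-1}N_u)$ if $u<T$ and $Q'=J/n$ if $u=T$.
\end{lemma}

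Let $\bar\nu_t$ be the mixture that gives weight $2^{-u-1}$ to each $\nu^{(u)}$ and the remaining weight, at least $1/2$, to $\nu_0$. In it we replace each $\nu_\xi$ by $(\nu_\xi+\nu_{-\xi})/2$, which does not change $\bar\nu_t(\delta)$. Then $\bar\nu_t$ is invariant under reversal, its first child has measure $\mu_t$, and all its children together have measure $m_t\mu_t$.

\subsection{Removing Returns}

We will take $\mu_{t+1}$ to be a restriction of $\bar\nu_t$. Write $x_0:=B_1^-$ and $x_i:=B_i^+$, and define
\[
A_t(x,y):=\int\sum_{i=0}^l\one\{x_0=x,x_i=y\}\,d\bar\nu_t,\qquad G_0:=I,\quad H_t:=K_tG_t,\quad G_{t+1}:=G_t+4A_tH_t .
\]
The kernel $G_t$ controls the visits of a block of level $t$, and $H_t$ those of the block after it.

Fix $k_0:=\lceil1/\alpha\rceil$ and an integer $t_1$ with $(1+\alpha/4)^{-t_1}\le\alpha$. For $t_0\le s\le t$ and $z\in V$, call a block $B$ of level $t$ \emph{$(s,z)$-heavy} if $\sum_{y\in B}H_s(z,y)>N_t^{-4\alpha}$. At each level $t\ge t_0$ we use three relations, the last two defined through a measure $\mu'_t\ge\mu_t$ specified below:
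\begin{align*}
B\sim B'&\quad\text{if both are $(s,z)$-heavy for some $z$ and some }t_0\le s\le t-t_1,\\
x\sim B&\quad\text{if }\mu'_t\{B':B'^-=x,\ B'\sim B\}>N_t^{-20\alpha},\\
x\sim y&\quad\text{if }(\mu'_t\otimes\mu'_t)\{B^-=x,\ B'^-=y,\ B\sim B'\}>N_t^{-40\alpha}.
\end{align*}
Let $\mu'_{t+1}$ be the restriction of $\bar\nu_t$ to the sequences $(B_1,\ldots,B_l)$ that satisfy:
\begin{itemize}
\item[(G1)] $2\tau_t<l\le\bar l_t$.
\item[(G2)] If $t\ge t_0$: $B_i\not\sim B_j$ for $j\ge i+2$, and both $B_i^-\not\sim B_j$ and $B_j^+\not\sim B_i$ for $j>i$.
\item[(G3)] If $t\ge t_0$: for each $z$ and $t_0\le s\le t$, at most $4k_0$ children are $(s,z)$-heavy.
\end{itemize}
The relations of level $t+1$ are now defined. Let $\mu_{t+1}$ be the further restriction to:
\begin{itemize}
\item[(G4)] If $t+1\ge t_0$: $x_0\not\sim x_l$ at level $t+1$.
\end{itemize}
Finally, let $B,B'$ have level $t+1$ and $B^+=B'^-$. For each $t_0\le r\le t$, list the children of the last level-$(r+1)$ block inside $B$, followed by the children of the first level-$(r+1)$ block inside $B'$. (For $r=t$ these two blocks are $B$ and $B'$.) The pair is \emph{compatible} if in each of these lists no two non-adjacent entries are related by $\sim$.

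\begin{proposition}\label{prop:induct}
Properties (H1)--(H3) hold for all $0\le t\le T+2$.
\end{proposition}

\begin{proposition}\label{prop:sparse}
For every $B$ in the support of $\mu_{T+2}$, every $s\le T+1$ and every $z$, we have $\sum_{y\in B}H_s(z,y)\le CN_s^{-3\alpha}$.
\end{proposition}

To sample from $\Pi_{ab}$, draw three blocks from $\mu_{T+2}^{\otimes3}$ conditioned to form a walk from $a$ to $b$, and erase the loops of this walk.

\section{Discussions}\label{sec:disc}

\subsection{Condition on the Dimension}
The square grid satisfies \eqref{iso} with $D=2$, and there $\Tr(L^\dagger)/n\asymp\log n$. For $\sigma^2=(\log n)^{-1/2}$ the formula of Theorem~\ref{thm:phase} diverges while the loss is bounded, so $D>2$ cannot be relaxed to $D\ge2$. Condition \eqref{iso} is not claimed to be necessary for an individual graph. We do not know whether $\sigma^2\max_{a,b}R_{ab}\to0$ suffices.

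\subsection{Computation}
The correction \eqref{estimator} costs $s$ sparse matrix multiplications. The path average, however, is a sum of super-polynomially many terms. Theorems~\ref{thm:phase} and~\ref{thm:group} identify the benchmark for efficient methods on general graphs. Whether a spectral or semidefinite method reaches it in the whole range $\Delta/\sigma^2\to\infty$ remains open.

\section{Proofs for Synchronization}\label{sec:proofest}

By \eqref{iso}, a set $S$ with $|S|\le n/2$ has conductance at least $\frac\kappa2|S|^{-1/D}$ for the lazy symmetric chain $P$. The conductance profile bound \cite[Theorem 1]{MP} therefore gives
\begin{equation}\label{heat}
|P^s(x,y)-1/n|\le Cs^{-D/2}\qquad\text{for all }x,y\text{ and }s\ge1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Replacing $X_{jk}$ by $Z_j^{*\top}X_{jk}Z_k^*$, we may assume that all $Z_j^*=I$. Expand $X_\gamma$ over the sets $S$ of edges at which the noise is selected. The term of $S$ is a product of $|S|$ independent Gaussian matrices, with squared $L^2$ norm $d(d\sigma^2)^{|S|}$. After averaging over $\gamma$, its squared norm is at most $d(d\sigma^2)^{|S|}\p(S\subset\gamma)^2$. Terms of different sets are orthogonal. By Theorem~\ref{thm:paths}(a),
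\[
\sum_S(\lambda_0\Delta)^{|S|}\p(S\subset\gamma)^2=\E(1+\lambda_0\Delta)^{|\gamma\cap\gamma'|}\le C
\]
for independent $\gamma,\gamma'\sim\Pi_{ab}$. So the terms with $|S|=k$ have total squared norm at most $C(d\lambda/\lambda_0)^k$. Let $\zeta_{ab}$ collect $k=1$ and $\rho_{ab}$ collect $k\ge2$. The last claim follows in the same way from Theorem~\ref{thm:paths}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The construction is equivariant, apart from the choice of a nearest point, which plays no role below. So again assume all $Z_j^*=I$. Write $O_2(\lambda)$ for a term of $L^2$ norm at most $C_{\epsilon,s}\lambda$. By Proposition~\ref{prop:first} and the independence of $X'$ and $X''$,
\[
\frac1n\sum_b\bar X'_{ab}\bar X''_{b1}=I+\zeta_a+\zeta''+O_2(\lambda),\qquad\zeta_a:=\frac1n\sum_b\zeta'_{ab},\quad\zeta'':=\frac1n\sum_b\zeta''_{b1}.
\]
Let $F(\Theta)$ be either a point of $\G$ nearest to $I+\Theta$, or $\exp\Theta$ with $\Theta\in\mathfrak g$. Since $\G$ is a compact manifold, for $\Theta=\zeta+\rho$ we have
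\begin{equation}\label{taylor}
\fn{F(\Theta)-I-\mathsf p\Theta}+\fn{F(\Theta)-I}^2\le C\min(\fn\Theta,\fn\Theta^2)\le C(\fn\zeta^2+\fn\rho).
\end{equation}
We apply this with Gaussian $\zeta$. With $\phi_a:=\mathsf p(\zeta_a+\zeta'')$, it gives $\tilde Z_a=I+\phi_a+O_2(\lambda)$ and $\fn{\tilde Z_a-I}^2=O_2(\lambda)$. The elements of $\mathfrak g$ are antisymmetric, so $\mathsf p(\tilde Z_j^\top\tilde Z_k)=\phi_k-\phi_j+O_2(\lambda)$.

Given $X',X''$, the variables $w_{jk}:=\mathsf p(\tilde Z_j^\top W'''_{jk}\tilde Z_k)=-w_{kj}$ are independent standard Gaussians in $\mathfrak g$, one for each edge. Thus $w_j:=\sum_kw_{jk}$ has covariance $L\otimes I$. Summing the geometric series in \eqref{estimator} gives
\[
\sum_{i<s}P^iY=(P^s-I)\phi+\psi+O_2(\lambda),\qquad\psi:=\frac{\sigma}{\sqrt{1-\epsilon}}L^\dagger(I-P^s)w .
\]
The covariance of $\psi$ is as claimed because $0\preceq P\preceq I$. Take $O:=\exp(\mathsf p\zeta'')$. By \eqref{taylor},
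\[
\hat Z_aO^\top=I+\psi_a+\mathsf p(P^s\zeta)_a+O_2(\lambda).
\]
The third term is bounded by Proposition~\ref{prop:first} with $p=P^s(a,\cdot)$ and $p'$ uniform, and \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:phase} and~\ref{thm:group}]
Let $y=e_a-e_b$ or $y=e_a-\one/n$. For $h>0$,
\begin{equation}\label{series}
2\Delta\,y^\top(L+2h\Delta I)^{-1}y=\sum_{s\ge0}(1+h)^{-s-1}y^\top P^sy,
\end{equation}
and the series at $h=0$ equals $2\Delta y^\top L^\dagger y$. We have $1/2\le\|y\|^2\le2$, and $0\le y^\top P^sy\le Cs^{-D/2}$ by \eqref{heat}. Hence $\sigma^2y^\top L^\dagger y\asymp\lambda$, and \eqref{series} converges as $h\to0$ uniformly over $y$ and over the graph. The upper bounds now follow from Theorem~\ref{thm:upper}: let first $n\to\infty$ and $\lambda\to0$, then $s\to\infty$, then $\epsilon\to0$, and take a diagonal sequence.

For the lower bounds, let $Z_j^*=\exp\vartheta_j$. In an orthonormal basis of $\mathfrak g$, give the coordinates of the $\vartheta_j$ independent densities $r^{-1}\cos^2(\pi x/(2r))$ on $[-r,r]$, with $r^2:=\pi^2\lambda/h$. The information of this prior is $h\Delta\sigma^{-2}I$. The derivative of $Z_j^*Z_k^{*\top}$ in a direction $v$ is $v_j-v_k+O(r\fn{v_j}+r\fn{v_k})$. So the Fisher information of the data is at most $\sigma^{-2}(L+Cr\Delta I)\otimes I$. Once $Cr\le h$, the van Trees inequality \cite{GL} shows that any estimator of $\sum_jy_j\vartheta_j$ has Bayes risk at least
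\begin{equation}\label{vt}
d_\G\,\sigma^2\,y^\top(L+2h\Delta I)^{-1}y .
\end{equation}
Since $Z_a^*Z_b^{*\top}=I+\vartheta_a-\vartheta_b+O(r^2)$, letting $\lambda\to0$ and then $h\to0$ proves the bound for pairs.

For the loss $\ell$, let $\|Y\|_n^2:=n^{-1}\sum_j\fn{Y_j}^2$. Multiply $\hat Z$ on the right by an element of $\G$ that minimizes $\|\hat Z-I\|_n$. This does not change $\ell$. If $O$ attains the minimum in $\ell$, then $\|\hat Z-I\|_n\le\sqrt\ell+Cr$, and hence $\fn{O-I}\le2\sqrt\ell+Cr$. Also $Z_j^*O=O+\vartheta_j+\vartheta_j(O-I)$ up to an error $Cr^2$. Therefore
\[
\|(I-J/n)(\hat Z-\vartheta)\|_n\le(1+Cr)\sqrt\ell+Cr^2 .
\]
Apply \eqref{vt} with $y=e_a-\one/n$ and average over $a$ to obtain the bound for $\ell$. With $h=1$, the same argument bounds both risks below by a multiple of $\lambda$ for all small $\lambda$. The risks increase with $\sigma$, which gives the last assertion of Theorem~\ref{thm:group}.

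For $\G=\mathcal{SO}(2)$, the projection of $X_{jk}$ onto the span of $\G$ is sufficient and has the law \eqref{model}. The squared Frobenius norm on this span is twice the squared modulus. This gives Theorem~\ref{thm:phase}.
\end{proof}

\section{Proofs for the Paths}\label{sec:proofpaths}

We begin with three facts about a pseudometric $\delta$ on $V$, proved in Section~\ref{sec:aux}. Let $V(x,r)$ be the closed ball, and $r_v(x):=\min\{r\ge0:|V(x,r)|>v\}$, with $r_n:=\infty$.

\begin{lemma}\label{lem:metric}
\begin{itemize}
\item[(i)] If $0<v<n$, some $Q\in\mathcal Q(v)$ satisfies $Q(\delta)\le2\sum_xr_v(x)$.
\item[(ii)] If $0<v\le n$, there is a random function $h$ with $\delta_h\le\delta$ such that, for all $x,y$,
$\min\{\delta(x,y),r_v(x)\}\le C\log(2+v)\,\E\delta_h(x,y)$.
\item[(iii)] If $1\le v\le n/2$, then $\sum_xr_v(x)\le Cv^{1/D}\log(2+v)\,\mu_0(\delta)$.
\end{itemize}
\end{lemma}

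\subsection{Proofs of Lemmas \ref{lem:couple}, \ref{lem:spread} and \ref{lem:boost}}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Fix $x$. Give the blocks $B$ ending at $x$, and the blocks $B'$ starting at $x$, the probability $\mu/\pi(x)$. We need a function on compatible pairs whose two marginal averages are
\[
f(B)=1-\tfrac1m+\xi(B)+\dv\xi(x),\qquad g(B')=1-\tfrac1m+\xi(B')-\dv\xi(x).
\]
These have a common mean $\bar f$ and lie within $0.03$ of $1$. The function $f(B)+g(B')-\bar f$ has the right marginals. Set it to zero on incompatible pairs. By (H3), the marginals are then wrong by a pair $(f_1,g_1)$ with a common mean and with sup norm at most $3\cdot10^{-3}$ times that of $(f,g)$. Repeat with $(f_1,g_1)$ and sum the series. On compatible pairs, the first term is within $0.09$ of $1$ and the others total less than $0.01$. The procedure is linear and commutes with reversal.
\end{proof}

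\begin{proof}[Proof of Lemma~\ref{lem:spread}]
All constants here are absolute. Let $M:=M_{t,t}$ and $v:=v_t$. By (H2), some $Q\in\mathcal Q(v)$ has $Q\sqsubseteq M\mu$. For $g\ge0$ on $V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cheeger}
2\|g\|_2^2-\frac6v\|g\|_1^2\le Q(\delta_g^2)\le Q(\delta_{g^2})\le M\mu(\delta_{g^2})\le2M\mu(\delta_g^2)^{1/2}\|g\|_2 .
\end{equation}
Hence $\|g\|_2^2\le M^2\mu(\delta_g^2)+6\|g\|_1^2/v$.

For $f$ on blocks, let $\mathcal D(f):=\frac12\sum\omega(B,B')(f(B)-f(B'))^2\le\langle f,(I-P_\xi)f\rangle_\omega$. Let $g(x)$ be the midpoint of the mean of $f$ over blocks ending at $x$ and its mean over blocks starting at $x$. For independent blocks $B,B'$ of these two kinds, $\E(f(B)-f(B'))^2$ is at least $\E(f(B)-g(x))^2+\E(f(B')-g(x))^2$. By (H3), incompatible pairs contribute at most $2\cdot10^{-3}$ times the latter sum. So
\begin{equation}\label{lift}
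4\mathcal D(f)\ge\sum_B\mu(B)\big[(f(B)-g(B^-))^2+(f(B)-g(B^+))^2\big]\ge\tfrac12\mu(\delta_g^2).
\end{equation}
For $f\ge0$ we obtain $\|f\|_2^2\le CM^2\mathcal D(f)+C\|f\|_1^2/v$, with norms taken in $L^p(\omega)$.

Let $S_r:=e^{-r(I-P_\xi)}$, and take $f\ge0$ with $\|f\|_1=1$. By \eqref{dens}, $\|P_\xi f\|_2^2\le4$, and $S_rP_\xi$ contracts $L^1(\omega)$. Differentiating in $r$ and using the last inequality gives
\[
\|S_rP_\xi f\|_2^2\le C/v+4e^{-r/(CM^2)} .
\]
At $r=\tau/10$ this is at most $C/v$, since $M\ge C_04^t$ and $\log v\le2^t+1$. The adjoint is the reversal of $P_{-\xi}$ and obeys the same bound. Thus $P_\xi^2S_{\tau/5}(B,B')\le C\mu(B')/v$.

Multiply on the left by $\sum_{i\ge0}P_\xi^i$, whose row sums are at most $2m$. The coefficient of $P_\xi^j$ in the product is $\p(\mathrm{Poisson}(\tau/5)\le j-2)$, which is at least $1/2$ for $j\ge\tau$. So $\sum_{j\ge\tau}P_\xi^j(B,B')\le Cm\mu(B')/v$. Multiplying by the killing probability and summing over the $B'$ that end at $y$ proves the first claim.

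If $t\ge T$, we may take $Q=J/n$. Then $Q(\delta_g^2)\ge\|g\|_2^2$ whenever $g$ vanishes on half of $V$. Apply \eqref{cheeger} to the positive and negative parts of $g$ minus its median, and use \eqref{lift}. For $\xi=0$ and $f$ of mean zero, this gives $\|f\|_2^2\le CM^2\langle f,(I-P_0)f\rangle_\mu$. Since $P_0$ preserves mean zero and $CM^2/m\le\epsilon_*$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Let $M:=M_{t,u}$, and let $Q\sqsubseteq M\mu$ be the matrix in (H2). Fix $h:V\to\mathbb R$ and put $g(x):=\sum_yQ(x,y)\operatorname{sign}(h(x)-h(y))$. For all $f$ we have $\langle g,f\rangle\le\frac12Q(\delta_f)\le\frac M2\mu(\delta_f)$. By the Hahn--Banach theorem, there is $\chi$ with $|\chi|\le1$ and
\[
\langle g,f\rangle=\frac M2\sum_B\mu(B)\chi(B)\big(f(B^+)-f(B^-)\big)\qquad\text{for all }f .
\]
We may take $\chi$ antisymmetric under reversal, and then $M\pi\dv\chi=-g$. As $|g|\le2$, the function $\xi:=\chi/\tau^3$ has $m|\dv\xi|\le3/C_0$, so it is a drift. By \eqref{palm},
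\begin{equation}\label{progress}
\nu_\xi(\delta_h)\ge\int\big(h(B_l^+)-h(B_1^-)\big)\,d\nu_\xi=m\sum_B\omega(B)\big(h(B^+)-h(B^-)\big)=\frac{m}{\tau^3M}Q(\delta_h).
\end{equation}

Now fix $\delta\in\mathcal C$. If $u<T$, let $v:=6^{-t-1}N_u$ and take $h$ from Lemma~\ref{lem:metric}(ii). Since $Q\in\mathcal Q(6v)$, the row $Q(x,\cdot)$ gives mass at least $1/2$ to the points at distance at least $r_v(x)$ from $x$. Average \eqref{progress} over $h$ and apply Lemma~\ref{lem:metric}(i). We obtain a mixture $\nu$ and a matrix $Q'\in\mathcal Q(v)$ with
\[
Q'(\delta)\le C2^u\,\frac{\tau^3M}m\,\nu(\delta)\le2^{-u-2}M_{t+1,u}\,\nu(\delta),
\]
because $M_{t+1,u}=C_04^u\tau^3M/m$. If $u=T$, the same holds with $v=n$ and $Q'=J/n$.

It remains to choose $(Q',\nu)$ independently of $\delta$. The pairs formed by $Q'$ and the endpoint matrix of $\nu$ range over a compact convex set, and the inequality is linear in this pair and in $\delta$. The minimax theorem, applied on the convex hull of the cuts, gives one pair that works for all $\delta\in\mathcal C$.
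\end{proof}

\subsection{Proofs of Propositions \ref{prop:induct} and \ref{prop:sparse}}

We record some bounds, each valid as soon as the objects in it are defined. The row and column sums of $A_t$ are at most $3m_t$. Also $\prod_{s<t}\bar l_s\le N_t^{1/D}e^{O(t^3)}$, with a constant independent of $t_0$. Hence, for $t\ge t_0$, each of the following is at most $N_t^{1/D+\alpha}$:
\begin{equation}\label{size}
\text{the number of vertices of a block},\quad\max_y\mu'_t\{B:y\in B\},\quad\text{the row and column sums of }G_t,H_t .
\end{equation}
By (G1), Lemma~\ref{lem:spread} and $v_{t-1}\ge6^{-t}N_{t-3}$, we have for $t_0\le t\le T+2$
\begin{equation}\label{flat}
K_t(x,y)\le C_1/v_{t-1}\le N_t^{-1+\alpha},\qquad\bar l_t\le N_t^\alpha .
\end{equation}
For $t<t_0$, the bounds by powers of $N_t$ hold with an extra factor $C$.

Write $N=N_t$ with $t\ge t_0$. By \eqref{size} and Markov's inequality,
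\begin{equation}\label{heavy}
\#\{z:B\text{ is $(s,z)$-heavy}\}\ \text{ and }\ \mu'_t\{B:B\text{ is $(s,z)$-heavy}\}\ \text{ are at most }N_s^{1/D+\alpha}N^{1/D+5\alpha}.
\end{equation}
For $s\le t-t_1$ we have $N_s\le N^\alpha$. Recall that $2/D=1-100\alpha$. This gives the first of the following bounds, and Markov's inequality gives the others:
\begin{equation}\label{count}
\begin{gathered}
\mu'_t\{B':B'\sim B\}\le N^{1-87\alpha},\qquad\#\{y:y\sim x\}\le N^{1-47\alpha},\\
\#\{x:x\sim B\}\le N^{1-67\alpha},\qquad\mu'_t\{B:x\sim B\}\le N^{1-67\alpha}.
\end{gathered}
\end{equation}
Finally, \eqref{dens} and \eqref{flat} imply the following for the chain run in either direction.
\begin{itemize}
\item[($*$)] Given the blocks revealed so far, the far endpoint of the next block takes each value with probability at most $2N^{-1+\alpha}$. The block after that has law at most $4N^{-1+\alpha}\mu_t$.
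\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:induct}]
At level $0$, (H1) and (H3) are clear. For $u<T$, (H2) follows from Lemma~\ref{lem:metric}(i) and (iii) and the minimax theorem. For $J/n$ it follows by applying \eqref{iso} to each cut.

Assume (H1)--(H3) up to level $t$. We first show that, for every drift and every $B$ in the support of $\mu_t$,
\begin{equation}\label{bad}
2m\,\p_B(\text{one of (G1)--(G4) fails})\le\epsilon_t .
\end{equation}

\emph{(G1).} If $l\le2\tau$, both halves are killed within $2\tau$ steps. By \eqref{dens}, this has probability at most $(4\tau/m)^2$. The event $l>\bar l$ has probability at most $4m^{-4}$. For large $C_0$ these contribute at most $\epsilon_t/2$ to \eqref{bad}. From now on we need only consider indices of absolute value at most $\bar l$.

\emph{(G2).} Consider $B_i\sim B_j$ with $j\ge i+2$. If $j\ge2$ or $i\le-2$, then ($*$) and \eqref{count} bound its probability by $4N^{-86\alpha}$. Otherwise $(i,j)=(-1,1)$, and the bound is $4N^{-40\alpha}$ because $B^-\not\sim B^+$ by (G4).

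Consider next $B_i^-\sim B_j$ with $j>i$. If $i\le-1$, reveal $B_i$ after $B_j$. If $i\ge0$ and $j\ge2$, then $B_i^-$ is known before $B_{j-1}$ is revealed. In both cases ($*$) and \eqref{count} give the bound $4N^{-66\alpha}$. For $(i,j)=(0,1)$, the relation $B^-\not\sim B^+$ and Markov's inequality give $2N^{-20\alpha}$. The event $B_j^+\sim B_i$ is symmetric. Summing over pairs, (G2) fails with probability at most $CN^{-18\alpha}$.

\emph{(G3).} If it fails, one half contains $k_0$ pairwise non-adjacent blocks that are heavy for the same $(s,z)$. Fix $s$ and their indices. By \eqref{heavy}, the first of them leaves at most $N^{1-94\alpha}$ choices of $z$. By ($*$), each later one is heavy with conditional probability at most $4N^{-93\alpha}$. The total is at most $2(t+1)N^{\alpha k_0+1}(4N^{-93\alpha})^{k_0-1}\le N^{-1}$.

\emph{(G4).} Under (G1), one half has at least $\tau$ blocks. Condition on the other half. Lemma~\ref{lem:spread}, with \eqref{flat} and \eqref{count} at level $t+1$, bounds the probability by $2N_{t+1}^{-46\alpha}$.

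This proves \eqref{bad} for large $t_0$. By \eqref{palm}, the children of the removed sequences have total measure at most $\epsilon_t\mu_t$. This gives (H1). By the triangle inequality, it also gives $\mu_{t+1}(\delta)\ge\bar\nu_t(\delta)-\epsilon_t\mu_t(\delta)$ for $\delta\in\mathcal C$.

Let $d_l$ be the integral of $\delta(x_0,x_l)$ for the stationary chain underlying $\nu_0$. Then $\mu_t(\delta)=d_1\le d_l+d_{l+1}$. Averaging over the geometric length gives $\nu_0(\delta)\ge\mu_t(\delta)/4$. Hence
\[
\mu_{t+1}(\delta)\ge\tfrac12\bar\nu_t(\delta)\ge\tfrac1{16}\mu_t(\delta).
\]
The first inequality and Lemma~\ref{lem:boost} give (H2) when $t<T$. The two inequalities together give it when $t\ge T$.

For (H3), fix $B$ in the support of $\mu_{t+1}$ and $t_0\le r\le t$, and let $x:=B^+$. Under $\mu_{t+1}$, the first level-$(r+1)$ block inside $B'$ has measure at most $\mu_{r+1}\le\bar\nu_r$. Restrict to blocks starting at $x$. The first child then has measure at most $\mu_r$, and each later child has measure at most $4N_r^{-1+\alpha}\mu_r$. By (G2), in the last level-$(r+1)$ block inside $B$, no child other than the last is related to $x$. By \eqref{count}, the incompatible blocks have mass at most
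\[
\sum_{r\ge t_0}\big(\bar l_rN_r^{-20\alpha}+4\bar l_r^{\,2}N_r^{-86\alpha}\big),
\]
which is less than $10^{-4}$ for large $t_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
For $s<t_0$ the row sums of $H_s$ are bounded, so let $s\ge t_0$. Let $U_t$ be the largest value of $\sum_{y\in S}H_s(z,y)$, where $S$ is the vertex set of one block or of a compatible pair in the support of $\mu_t$. By \eqref{size} and \eqref{flat}, the entries of $H_s=K_sG_s$ are at most $N_s^{-1+1/D+2\alpha}$. So $U_s\le2N_s^{-97\alpha}$.

For $t\ge s$, list the children of a block or compatible pair of level $t+1$. Adjacent entries are compatible: inside a block by Lemma~\ref{lem:couple}, and across the junction by definition. The children that are not $(s,z)$-heavy contribute at most $2\bar l_tN_t^{-4\alpha}\le2N_t^{-3\alpha}$. By (G3), $U_{t+1}\le8k_0U_t+2N_t^{-3\alpha}$. If $t\ge s+t_1$, any two heavy children are related by $\sim$, and so must be adjacent. Then $U_{t+1}\le U_t+2N_t^{-3\alpha}$. Thus $U_{T+2}\le C(8k_0)^{t_1}N_s^{-3\alpha}$.
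\end{proof}

\subsection{Proof of Theorem \ref{thm:paths}}

\emph{Step 1: the endpoints.} Let $K:=K_{T+2}$, and let $\bar K$ be the endpoint matrix of $\bar\nu_{T+1}=\nu_0$. We have $\bar K\one=\pi_{T+1}$. If $g\perp\pi_{T+1}$, then $f(B):=g(B^+)$ has mean zero and
\[
\bar Kg(x)=\sum_{B^-=x}\mu_{T+1}(B)\,\big[m^{-1}(I-P_0)^{-1}f\big](B).
\]
So $\|\bar Kg\|_2\le\epsilon_*\|g\|_2$ by Lemma~\ref{lem:spread}. The matrix $\bar K-K$ is symmetric and nonnegative, with row sums at most $\epsilon_*$. With (H1), it follows that $\|K-J/n\|\le C'\epsilon_*$ for an absolute constant $C'$. The rows of $K$ have squared norm at most $C_1/n$ by \eqref{flat}. For small $\epsilon_*$, therefore,
\begin{equation}\label{lower}
K^3(a,b)\ge\frac{(1-\epsilon_*)^2-C'C_1\epsilon_*}n\ge\frac1{2n}.
\end{equation}
In particular, $\Pi_{ab}$ is well defined.

\emph{Step 2: one endpoint fixed.} Fix $\gamma'$, with vertex set $\Gamma$. Put $\Psi_t:=G_t\one_\Gamma$ and $\Psi:=\Psi_{T+1}$. The set $\Gamma$ is covered by three blocks of level $T+2$. By Proposition~\ref{prop:sparse}, $K_t\Psi_t\le CN_t^{-3\alpha}$ and $0\le\Psi-\Psi_t\le CN_t^{-2\alpha}$. Hence
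\begin{equation}\label{psi}
\Psi\le C,\qquad K_t\Psi\le CN_t^{-2\alpha}\qquad(t\le T+1).
\end{equation}
Let $w(B):=(1+\lambda\Delta)^k-1$, where $k$ counts the steps of $B$ along edges of $\gamma'$. Define
\[
\mathcal E_t(x,y):=\sum_{B^-=x,\,B^+=y}\mu_t(B)w(B),\qquad a_t:=1+C_2\lambda\sum_{s\ge t}\big(m_s^{-1}+N_s^{-\alpha}\big),\qquad\phi_t:=a_t+8\lambda\Psi .
\]
We claim that, for large $C_2$ and small $\lambda_0$,
\begin{equation}\label{hit}
\mathcal E_t\phi_t\le4\lambda\Psi_t\qquad(t\le T+1).
\end{equation}
For $t=0$ this holds because $\phi_0\le4$ and each vertex meets at most two edges of $\gamma'$. Assume it at level $t\le T$ and fix a drift. With $x_{\rm end}$ the final vertex of the chain, put
\[
\Phi(B):=\E_B\Big[\phi_{t+1}(x_{\rm end})\prod_{j\ge1}(1+w(B_j))\Big].
\]
Expand the product according to its first factor $w$. This shows that $\Phi$ is the minimal nonnegative solution of
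\[
\Phi(B)=\E_B\phi_{t+1}(x_{\rm end})+\sum_{j\ge1}\E_B\big[w(B_j)\Phi(B_j)\big].
\]
Substitute $\phi_t(B_j^+)$ for $\Phi(B_j)$ on the right, and use \eqref{dens}, \eqref{psi} and \eqref{hit}:
\begin{itemize}
\item the first term is at most $a_{t+1}+C\lambda(m^{-1}+\|K_t\Psi\|_\infty)$;
\item the term $j=1$ is at most $2\mathcal E_t\phi_t(B^+)\le8\lambda\Psi(B^+)$;
\item the terms $j\ge2$ total at most $C\lambda m\|K_t\Psi\|_\infty\le C\lambda N_t^{-\alpha}$.
\end{itemize}
The sum is at most $\phi_t(B^+)$, so $\Phi(B)\le\phi_t(B^+)$ by minimality.

Now expand $w$ of a block of level $t+1$ in the same way. The first child has measure $\mu_t$ under $\bar\nu_t$. For the $i$th child with $i\ge2$, apply \eqref{dens} to the two steps after $x_{i-2}$. This yields
\[
\mathcal E_{t+1}\phi_{t+1}(x)\le\int_{x_0=x}\sum_iw(B_i)\phi_t(B_i^+)\,d\bar\nu_t\le(I+4A_tK_t)\mathcal E_t\phi_t(x)\le4\lambda\Psi_{t+1}(x),
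\]
and \eqref{hit} follows.

\emph{Step 3: both endpoints fixed.} We show that
\begin{equation}\label{entry}
\mathcal E_{T+2}(a,b)\le C\lambda/n .
\end{equation}
Let $t=T+1$. It suffices to prove the bound for the stationary chain underlying $\nu_0$, for each fixed length $l$ allowed by (G1). A sequence then has weight $\prod_i\mu_t(B_i)$, times a factor at most $2$ at each junction.

By \eqref{psi} and \eqref{hit}, given any initial segment, the expected sum of $w$ over the next $\bar l$ blocks is at most $2\|\mathcal E_t\one\|_\infty+4\bar l\|K_t\mathcal E_t\one\|_\infty\le C\lambda$. Consequently, for a chain of length at most $\bar l$ with one endpoint fixed, the terms of $\prod_i(1+w(B_i))$ with exactly $k$ factors $w$ have total mass at most $(C\lambda)^k$. Take $\lambda_0$ so small that $C\lambda\le1/2$.

Expand $\prod_{i\le l}(1+w(B_i))-1$ over nonempty sets $I\subset[l]$. The set $I=[l]$ contributes at most $(C\lambda)^l\le C\lambda/n$, since $l>2\tau_t>1+\log_2n$. For any other $I$, let $j$ be the first index outside it. Sum over $B_j$ with both of its endpoints fixed. Including the two junction factors, this gives at most $4C_1/n$ by \eqref{flat}. What remains is a chain started at $a$ and a reversed chain started at $b$, each with its other end free. The first contributes at most $(C\lambda)^{j-1}$. The second contributes at most $2$, and at most $2C\lambda$ when $j=1$ because $I$ is nonempty. Summing over $j$ proves \eqref{entry}.

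Erasing loops only removes edges. By \eqref{lower}, \eqref{entry} and $K(x,y)\le C_1/n$,
\[
\E_{\gamma\sim\Pi_{ab}}(1+\lambda\Delta)^{|\gamma\cap\gamma'|}-1\le2n\big[(K+\mathcal E_{T+2})^3-K^3\big](a,b)\le C\lambda .
\]
This is (a).

\emph{Step 4: proof of (b).} Fix a directed edge $(y,y')$. The number of its traversals, integrated over the blocks of level $t$ starting at $x$, is at most $G_t(x,y)/(2\Delta)$. Indeed, this is clear for $t=0$, and each level multiplies the bound by $I+4A_tK_t$, as in Step 2.

By \eqref{lower}, under $\Pi_{ab}$ the first block has law at most $C\mu_{T+2}$ and starts at $a$. The same holds for the reversed third block and $b$. The middle block has law at most $C\mu_{T+2}/n$. Since $\eta\ge1/n$ and the degrees are at most $\Delta$, it suffices to show that $\|p^\top G_{T+2}\|_2^2\le C\eta^\alpha$ for every probability vector $p$ with entries at most $\eta$. By \eqref{size} and \eqref{flat},
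\[
\|p^\top A_tH_t\|_1\le CN_t^{1/D+2\alpha},\qquad\|p^\top A_tH_t\|_\infty\le CN_t^{1/D+2\alpha}\min(\eta,N_t^{-1+\alpha}).
\]
The minimum is at most $\eta^\alpha N_t^{-1+2\alpha}$, so $\|p^\top A_tH_t\|_2^2\le C\eta^\alpha N_t^{-94\alpha}$. Also $\|p\|_2^2\le\eta$. The triangle inequality, applied to $G_{T+2}=I+4\sum_tA_tH_t$, completes the proof. \qed

\subsection{Proof of the Auxiliary Lemma}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
(i) Let $F(x,\cdot)$ be uniform on $V(x,r_v(x))$, so that $F\le1/v$, and let $c(y):=\sum_xF(x,y)$. Put
\[
Q_1(x,y):=F(x,y)\one\{c(y)\le1\},\qquad Q_2(x,x'):=\sum_{y:c(y)>1}\frac{F(x,y)F(x',y)}{c(y)} .
\]
Both have entries at most $1/v$. The rows of $Q_1+Q_2$ sum to $1$, and those of $Q_1^\top$ to at most $1$. So $Q:=Q_1+Q_1^\top+Q_2$ lies in $\mathcal Q(v)$. By the triangle inequality, $Q(\delta)\le2F(\delta)\le2\sum_xr_v(x)$.

(ii) This is Bourgain's argument \cite{Bou}, stopped at volume $v$. If $v<1$, then $r_v=0$. Otherwise let $j_*$ be the least integer with $2^{j_*}>v$. Choose $j\in[j_*]$ uniformly, put each vertex in a set $S$ independently with probability $2^{-j}$, and let $h:=\delta(\cdot,S)$, with $h:=0$ if $S$ is empty.

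Fix $x,y$ and let $r:=\frac13\min\{\delta(x,y),r_v(x)\}$. Let $\rho_j$ be the minimum of $r$ and the least radius at which the balls about $x$ and $y$ both have at least $2^j$ points. Then $\rho_0=0$ and $\rho_{j_*}=r$. Suppose $\rho_j>\rho_{j-1}$. The open ball of radius $\rho_j$ about one of the two points has fewer than $2^j$ points. The closed ball of radius $\rho_{j-1}$ about the other is disjoint from it and has at least $2^{j-1}$ points. Given $j$, with probability at least $(1-e^{-1/2})/4$ the set $S$ misses the first ball and meets the second. In that case $\delta_h(x,y)\ge\rho_j-\rho_{j-1}$. Average over $j$.

(iii) We use the partitions of \cite{CKR}. Order $V$ uniformly at random, and let $f_\rho(x)$ be the first point of $V(x,\rho)$. Call the cell $f_\rho^{-1}(z)$ small if $|V(z,2\rho)|\le v$. A small cell has at most $v$ points. The cell of $x$ is small if $3\rho<r_v(x)$, and it is small only if $\rho<r_v(x)$. Applying \eqref{iso} to each small cell gives
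\[
\frac\kappa2v^{-1/D}\,\#\{x:3\rho<r_v(x)\}\le\sum_{x,y}P(x,y)\one\{\rho<r_v(x)\}\,\p\big(f_\rho(x)\ne f_\rho(y)\big).
\]
Let $\theta:=\delta(x,y)$ and $\theta\le\rho<r_v(x)-\theta$. If the first point of $V(x,\rho+\theta)$ lies in $V(x,\rho-\theta)$, then $f_\rho(x)=f_\rho(y)$. So the probability above is at most $\log|V(x,\rho+\theta)|-\log|V(x,\rho-\theta)|$. Its integral over these $\rho$ is at most $2\theta\log v$, and the remaining $\rho<r_v(x)$ contribute at most $2\theta$. Integrating the last display over $\rho\ge0$ proves the claim.
\end{proof}

\end{document}
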